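# Bäcklund transformations for peakons and conservative solutions of the Camassa–Holm equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bäcklund transformation (BT) of Rasin and Schiff for the Camassa–Holm (CH) equation reaches peakons only through a singular limit. We extend the BT and its superposition principle so that they act on peakons directly. The single BT becomes a monotone curve in the plane, and maps $N$ peakons to $N+1$. The superposition principle, completed by exponential tails, acts on conservative solutions of finite energy with momentum of any sign, and remains valid through wave breaking. In its confluent form it is an explicit bijection that adds one peakon to an arbitrary such solution. Every conservative multipeakon is obtained from the zero solution in this way.

## 1 Introduction

A Bäcklund transformation (BT) produces new solutions of an integrable equation from old ones, and its superposition principle makes repeated application algebraic. For the Camassa–Holm (CH) equation [5], the BT changes the space variable as well as the field. It was found by Rasin and Schiff [17], building on [18], and used to construct two wave solutions on a nonzero background. Related Darboux and dressing constructions appear in [1, 13, 20]. They all pass through a change of coordinates that requires the momentum to be a nonvanishing function.

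The best known solutions of CH, the peakons, have momentum concentrated at points. They are obtained by inverse spectral methods [2, 8] or as limits of solitons [15]. Rasin and Schiff remarked that their BT did not seem to produce peakons, and left open how to apply a superposition principle to them. Peakons also collide. The natural setting is therefore the class of conservative solutions with $H^1$ data [3, 4, 12], in which energy may concentrate on sets of measure zero.

In this paper we solve both problems, the second on the whole of this class.

* The single BT extends to nonnegative measure momentum, and takes $N$ peakons to $N+1$ (Theorem 1, Corollary 2).
* The superposition formula of [17] adds two peakons to any conservative solution, provided a sign condition holds at one instant (Theorem 4).
* Its confluent form adds one peakon of any nonzero speed that is not already an eigenvalue, with no further condition. Every solution with that eigenvalue arises uniquely in this way (Theorem 5).

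Several ingredients have precedents. The confluent transformation is an analogue of the double commutation method [6, 10], and the exchange of peaks and gaps in section 3 recalls Krein's dual strings [14]. Discrete time maps that preserve the number of peakons were given in [16, 19]. Under extra decay assumptions, one can change the spectrum implicitly by the inverse spectral theory of [7, 9]. Our formulas are explicit and need only finite energy. What makes the zero background special is that the new space variable need not cover the line. The missing half-lines must be filled in, and peaks appear at the joins.

Section 2 collects the results we use. Section 3 treats the single BT, and section 4 the local theory of the double BT. Sections 5 and 6 prove the global theorems. Section 7 applies them to multipeakons, and section 8 contains concluding remarks.

## 2 Previous results

The CH equation and its spectral problem are
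$$m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},\tag{1}$$
$$\psi_{xx}=\Big(\frac14-\frac m{2k}\Big)\psi .\tag{2}$$
The parameter $k\neq0$ is real and has the meaning of a speed. It equals $-2\alpha$ in the notation of [17]. With $k=c$ and $\tau=-2\psi_x/\psi$, the BT of [17] reads
$$\tilde x=x+\ln\Big|\frac{1+\tau}{1-\tau}\Big|,\qquad \tilde u=u+c-\frac{2(u+\tau u_x)}{1-\tau^2}.\tag{3}$$
Put $r=2k\psi_x/\psi-u_x$. For two parameters $a\ne b$ and $L=(r_a-r_b)/(a-b)$, the superposition principle of [17] reads
$$\tilde x=x+\ln\Big|\frac{L-1}{L+1}\Big|,\qquad \tilde u=u+\frac{2u-a-b+L(r_a+r_b)}{L^2-1},\qquad \tilde m\,\tilde x_x^2=m.\tag{4}$$

A *state* is a pair $(u,\mu)$, where $u\in H^1(\mathbb R)$ and $\mu$ is a finite nonnegative measure with absolutely continuous part $(u^2+u_x^2)dx$. Its energy is $E=\mu(\mathbb R)$. A *conservative solution* is a weakly continuous family of states, $t\in\mathbb R$, with $E$ constant and $\mu$ absolutely continuous for a.e. $t$, such that
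$$u_t+(u^2+\tfrac12R)_x=0,\qquad \mu_t+(u\mu+uR)_x=0,\qquad R=\tfrac12e^{-|x|}*(u^2+\mu)-u^2.\tag{5}$$
Exactly one conservative solution passes through each state. Existence is proved in [4, 12]. Uniqueness follows from [3], applied at a time when $\mu$ is absolutely continuous.

By [12], the solution has a Lagrangian description by functions $y,U,H$ of $(\xi,t)$. Here $u(y,t)=U$, and $\mu$ is the image under $y$ of $h\,d\xi$, where $h=H_\xi$. Writing $R$ also for $R(y,t)$, we have
$$y_t=U,\qquad 2U_{\xi t}=h-Ry_\xi,\qquad 2(Uy_\xi)_t+R_\xi=0,\qquad h_t+(UR)_\xi=0,\tag{6}$$
$$y_\xi\ge0,\qquad h\ge0,\qquad hy_\xi=U^2y_\xi^2+U_\xi^2.\tag{7}$$
The functions $y,U,H,R,U_t$ are locally Lipschitz, and $y-\xi$ is bounded for each $t$. As $|\xi|\to\infty$, the functions $U,R,U_t$ tend to zero uniformly on bounded time intervals. We may take $y_\xi+h=1$ at $t=0$. Conversely, a curve satisfying (7), with $\int h<\infty$ and with $y$ covering $\mathbb R$, represents a state. Equations in $\xi$ are unaffected by reparametrization.

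Put $N_\pm=\frac12R\mp U_t$. The two middle equations of (6) say that $(e^{\mp y}N_\pm)_\xi=\mp e^{\mp y}(\frac12h\pm UU_\xi)$, so
$$N_\pm(\xi)=\pm\int_\xi^{\pm\infty}e^{-|y(\xi)-y|}\,(\tfrac12h\pm UU_\xi).\tag{8}$$
For any state, an integration by parts shows that the sum of these two integrals is the function $R$ of (5).

In these variables the Lax pair for $\Psi=(\psi,\chi)^T$ is
$$2k\Psi_\xi=\begin{pmatrix}U_\xi&y_\xi\\(k-U)^2y_\xi-h&-U_\xi\end{pmatrix}\Psi,\qquad 2\Psi_t=\begin{pmatrix}0&-1\\R-(k-U)^2&0\end{pmatrix}\Psi.\tag{9}$$
Given $y_t=U$, its compatibility for all $k$ is equivalent to (6). The slope $r=\chi/\psi$ satisfies
$$2kr_\xi=((k-U)^2-r^2)y_\xi-2rU_\xi-h,\qquad 2r_t=r^2-(k-U)^2+R.\tag{10}$$
The first equation of (9) is the spectral problem of [8], namely (2) with the additional term $-\mu_{\rm sing}\psi/4k^2$.

At $t=0$ that equation is an $L^2$ perturbation of a constant system with exponents $\pm\frac12$. By the Hartman–Wintner theorem [11], at each end of the line it has two solutions with
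$$r\to\pm k,\qquad \psi=(1+o(1))\exp\Big(\pm\tfrac12\xi+\int_0^\xi\epsilon_\pm\Big),\qquad\epsilon_\pm\in L^2.\tag{11}$$
Thus every nonzero solution either *decays* or *grows* at a given end. Since $U,R\to0$, the second equation of (9) shows that the limits of $r$ persist, uniformly on bounded time intervals, and that $\psi(\xi,t)/\psi(\xi,0)$ has a positive limit. We call $k$ an *eigenvalue* if some solution decays at both ends. A single peakon has its speed as its only eigenvalue.

Finally, a conservative solution is a *multipeakon* if, at some time, $\mu$ is absolutely continuous and $u$ is a finite sum $\sum p_je^{-|x-q_j|}$. The same is then true outside a discrete set of collision times. There are finitely many eigenvalues $c_j$, and $E=2\sum c_j^2$ [8].

## 3 The Bäcklund transformation for peakons

For $u=0$ and $\psi=\cosh\frac12(x-ct)$, formula (3) gives $\tilde x=ct$ and $\tilde u=c$. The whole line is mapped to the crest of a peakon. This suggests treating the relation between $x$ and $\tilde x$ as a curve, which may have horizontal and vertical segments.

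A *monotone curve* is a locally Lipschitz map $\theta\mapsto(x,\tilde x)$ with nondecreasing components, such that $x+\tilde x\to\pm\infty$ as $\theta\to\pm\infty$. Fix $c>0$, and put $\delta=\tilde x-x$, $\tau=\tanh\frac12\delta$ and
$$d\lambda=\tfrac c2(1-\tau^2)\,d\tilde x,\qquad d\tilde\lambda=\tfrac c2(1-\tau^2)\,dx.\tag{12}$$
Let $m$ be the image of $\lambda$ under $x$, and $\tilde m$ the image of $\tilde\lambda$ under $\tilde x$. Put $u=\frac12e^{-|x|}*m$ and $\tilde u=\frac12e^{-|x|}*\tilde m$. Vertical segments give peaks of $u$, and horizontal segments give peaks of $\tilde u$.

**Theorem 1.** *For every monotone curve, $u$ and $\tilde u$ are bounded and Lipschitz, and are related by (3), with the jumps of $u_x$ filled in. The curve can be evolved for all $t\in\mathbb R$ by $x_t=u(x,t)$, $\tilde x_t=\tilde u(\tilde x,t)$. Both $u$ and $\tilde u$ are then weak solutions of (1).*

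**Proof.** Define $U$ and $J$ by
$$U+J=\int_\theta^\infty e^{x(\theta)-x}d\lambda,\qquad U-J=\int_{-\infty}^\theta e^{x-x(\theta)}d\lambda,$$
and define $\tilde U,\tilde J$ similarly. Then $U=u(x)$, $dU=J\,dx$ and $dJ=U\,dx-d\lambda$. So $J$ is $u_x$ with its jumps filled in. From (12),
$$e^xd\lambda+e^{\tilde x}d\tilde\lambda=d\frac{2c}{e^{-x}+e^{-\tilde x}},\qquad e^{-x}d\lambda+e^{-\tilde x}d\tilde\lambda=-d\frac{2c}{e^x+e^{\tilde x}}.$$
Integrating the first identity from $-\infty$ and the second from $+\infty$ gives
$$(U\pm J)e^{\pm\delta}+\tilde U\pm\tilde J=c(1\pm\tau).$$
Hence $U\pm J$ and $\tilde U\pm\tilde J$ lie in $[0,2c]$. Moreover $\tilde U=c-U\cosh\delta-J\sinh\delta$, which is (3), and $\tilde J=c\tau-U\sinh\delta-J\cosh\delta$. These two formulas imply
$$J+\tilde J=\tau(\tilde U-U).\tag{13}$$

Parametrize the initial curve $(x^0,\tilde x^0)$ by $\theta=x^0+\tilde x^0$. Consider the system
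$$x_t=U,\qquad \tilde x_t=\tilde U,\qquad \gamma_t=J,\qquad \tilde\gamma_t=\tilde J$$
for $x-x^0,\ \tilde x-\tilde x^0\in W^{1,\infty}$ and $\gamma,\tilde\gamma\in L^\infty$, all initially zero. Here $dx$ and $d\tilde x$ in (12) are replaced by $e^\gamma dx^0$ and $e^{\tilde\gamma}d\tilde x^0$. The integrands differ from the initial ones by bounded factors that are Lipschitz in the unknowns, and $U_\theta=Jx_\theta$. So the right-hand side is Lipschitz on bounded sets, and there is a local solution. It satisfies $x_{\theta t}=Jx_\theta$, whence $dx=e^\gamma dx^0$, and likewise $d\tilde x=e^{\tilde\gamma}d\tilde x^0$. The curve therefore stays monotone, and the bound $2c$ makes the solution global.

By (12) and (13), $(d\lambda)_t=(\tilde J-\tau\delta_t)\,d\lambda=-J\,d\lambda$. For a test function $\phi$, using $J\,d\lambda=UJ\,dx-\frac12d(J^2)$, we get
$$\frac d{dt}\int\phi\,dm=\int(U\phi'-J\phi)\,d\lambda=\int u\phi'\,dm+\frac12\int(u^2-u_x^2)\phi'\,dx.$$
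If $x$ misses a half-line, we append it to the curve, with $d\lambda=0$, before integrating by parts. The last display is the weak form of (1). The same argument applies to $\tilde u$. ∎

**Corollary 2.** *Let $u=\sum_{j=1}^Np_je^{-|x-q_j|}$, with $N\geq0$, $p_j>0$ and $q_1<\dots<q_N$. Let $c>0$ exceed its eigenvalues. Then (2), with $k=c$, has positive solutions growing at both ends. Each of them transforms the $N$-peakon solution into an $(N+1)$-peakon solution $\sum_{j=0}^N\tilde p_je^{-|x-\tilde q_j|}$. At all times, with $q_0=-\infty$ and $q_{N+1}=\infty$,*
$$p_j=\frac c2\Big(\tanh\frac{\tilde q_j-q_j}2+\tanh\frac{q_j-\tilde q_{j-1}}2\Big),\qquad \tilde p_j=\frac c2\Big(\tanh\frac{q_{j+1}-\tilde q_j}2+\tanh\frac{\tilde q_j-q_j}2\Big).\tag{14}$$
*Every positive $N$-peakon solution is obtained from $u=0$ by $N$ such steps.*

**Proof.** By Sturm's oscillation theorem, the solutions decaying at $-\infty$ and at $+\infty$ are independent and can be taken positive. Any combination of them with positive coefficients is positive and grows at both ends.

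For a positive solution, $\tau=-2\psi_x/\psi$ satisfies $d\tau=c^{-1}dm-\frac12(1-\tau^2)dx$. If $\tau>1$ somewhere, then $\tau$ blows up to the right. If $\tau=1$ somewhere, then $\psi$ decays at $+\infty$. The same holds for $\tau\leq-1$ and the left end. So $|\tau|<1$.

Fill in the jumps of $\tau$ and put $\tilde x=x+2\,\mathrm{artanh}\,\tau$. Then $d\tau=\frac12(1-\tau^2)(d\tilde x-dx)$, so $dm=\frac c2(1-\tau^2)d\tilde x$. We have a monotone curve with the given $m$. It is a staircase, with $N$ vertical segments at the $q_j$ and $N+1$ horizontal segments at heights $\tilde q_j$. It remains one, because $dx=e^\gamma dx^0$ and $d\tilde x=e^{\tilde\gamma}d\tilde x^0$. Integrating (12) over the segments gives (14).

Now take $c$ to be the largest eigenvalue and $\psi$ its positive eigenfunction. The same construction, on the set $|\tau|<1$, gives a staircase that begins and ends with vertical half-lines. Exchanging $x$ and $\tilde x$ exhibits $u$ as a transform of a positive $(N-1)$-peakon solution. Induction finishes the proof. ∎

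## 4 The double Bäcklund transformation for conservative solutions

Formula (3) contains $u_x$, so it cannot be applied to a general $H^1$ function. Formula (4) contains only $u$ and the slopes $r$, which makes it suitable for conservative solutions.

Fix nonzero $a,b$, possibly equal, and nonzero solutions $\Psi_a,\Psi_b$ of (9). Put
$$\sigma=\tfrac12(a+b),\qquad\nu=\tfrac12(a-b),\qquad w=\sigma-U,\qquad\Delta=(k-a)(k-b).$$
If $a\ne b$, let $I=(\psi_b\chi_a-\psi_a\chi_b)/(2(a-b))$. If $a=b$, take $\Psi_a=\Psi_b=\Psi$, embed it in a family of solutions smooth in $k$, and let $I=\frac12(\psi\,\partial_k\chi-\chi\,\partial_k\psi)+\text{const}$.

Put $I_\pm=I\pm\frac12\psi_a\psi_b$. In both cases (9) gives $I_t=-\frac12w\psi_a\psi_b$. For $a=b$ it also gives
$$4a^2I_{\pm,\xi}=(\chi\pm a\psi)^2y_\xi+2(\chi\pm a\psi)\psi U_\xi+\psi^2(h-U^2y_\xi)\ge0,\tag{15}$$
where the sign follows from (7).

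We call a point $(\xi,t)$ *admissible* if $ab\,I_+I_->0$ there. At such points define
$$L=\frac{2I}{\psi_a\psi_b},\quad D=L^2-1,\quad\rho=\frac{r_a+r_b}2,\quad B_\pm=\frac{\rho\mp w}{L\mp1},\quad S_\pm=B_\pm^2-\nu^2,$$
$$W=B_++B_-,\qquad V=B_+-B_-,\qquad G=-L(S_++S_-)-2\sigma V.$$
The transformation is
$$\tilde y=y+\ln\Big|\frac{I_-}{I_+}\Big|,\quad\tilde U=U+W,\quad\tilde h=h+G_\xi,\quad\tilde N_\pm=(L\mp1)\Big(\frac{N_\pm}{L\pm1}\pm S_\mp\Big),\tag{16}$$
with $\tilde R=\tilde N_++\tilde N_-$. For $a\neq b$, the first two formulas are those of (4). We also put
$$\tilde\rho=\rho+V,\qquad\ell(k)=\rho+L(k-\sigma),\qquad\tilde\ell(k)=\tilde\rho-L(k-\sigma).$$

**Lemma 3.** *On the admissible set, the functions (16) extend across the zeros of $\psi_a\psi_b$. They satisfy (6) and (7), and $\tilde N_\pm=\frac12\tilde R\mp\tilde U_t$. There is a locally Lipschitz matrix $T$, polynomial in $k$ with $\det T=\pm\Delta$, that maps solutions of (9) to solutions of the transformed system. It acts on slopes by*
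$$(\tilde r-\tilde\ell)(r-\ell)=-D\Delta.\tag{17}$$

**Proof.** We have
$$B_\pm=-\nu+\frac{\psi_b(\chi_a\mp(a-U)\psi_a)}{2I_\mp}=\nu+\frac{\psi_a(\chi_b\mp(b-U)\psi_b)}{2I_\mp}.$$
So $B_\pm$, $S_\pm/(\psi_a\psi_b)$, $G$ and $\tilde N_\pm$ are smooth functions of $U,N_\pm,\Psi_a,\Psi_b,I$ on the admissible set. The same is true of
$$T=\frac{\psi_a\psi_b}{2\sqrt{|I_+I_-|}}\begin{pmatrix}-\ell&1\\ \Delta-r_ar_b-V\ell&\tilde\ell\end{pmatrix}.$$
Since $\ell\tilde\ell+D\Delta=r_ar_b+V\ell-\Delta$, this matrix induces (17) and has the stated determinant. By (9), the zeros of $\psi_a\psi_b$ are isolated in $t$ for each $\xi$. It therefore suffices to verify the identities away from them.

The function $\ell(k)$ solves (10) at $k=a$ and $k=b$, and does so to first order in $k$ if $a=b$. Substituting it into (10) leaves quadratic polynomials in $k$, which must be multiples of $\Delta$. Their leading coefficients, together with $2L_\xi=D(\tilde y-y)_\xi$, give
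$$\begin{aligned}2k\ell_\xi&=((k-U)^2-\ell^2)y_\xi-2\ell U_\xi-h+D\Delta\tilde y_\xi,\\2\ell_t&=\ell^2-(k-U)^2+R-D\Delta.\end{aligned}\tag{18}$$
The definitions of $W$ and $V$ can be rewritten as
$$2\rho=LW-V,\quad2(U-\sigma)=LV-W,\quad2\tilde\rho=LW+V,\quad2(\tilde U-\sigma)=LV+W.\tag{19}$$
In particular, $L\rho-w=\frac12DW$ and $\rho_\xi+\sigma L_\xi+LU_\xi=L_\xi\tilde U+\frac12DV_\xi$. Expanding (18) in powers of $k-\sigma$, we find that it is equivalent to
$$2L_\xi=D(\tilde y-y)_\xi,\qquad V_\xi=Uy_\xi-\tilde U\tilde y_\xi,\qquad2L_t=DW,\tag{20}$$
together with
$$h=-DB_+B_-y_\xi-2\rho U_\xi-2\sigma\rho_\xi-\nu^2D\tilde y_\xi,\qquad R=2\rho_t-D(B_+B_-+\nu^2).\tag{21}$$
The last equation of (20) gives $\tilde y_t=\tilde U$.

Equations (19) and (20) are invariant under the involution that exchanges old and new variables and changes the signs of $L,W,V$. Define $\tilde h$ and $\tilde R$, for the moment, by the image of (21) under this involution. Then $\tilde\ell$ satisfies the image of (18). We check that these definitions agree with (16). By (19) and (20),
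$$\tilde h-h=-2L_\xi(B_+B_--\nu^2)-LWW_\xi-V(LV)_\xi-2\sigma V_\xi=G_\xi,$$
because $4B_+B_-=W^2-V^2$ and $G=-\frac12L(W^2+V^2)+2\nu^2L-2\sigma V$. Differentiating $\rho\mp w=(L\mp1)B_\pm$ in $t$, and applying the involution, gives
$$\tfrac12R\pm U_t=(L\mp1)B_{\pm,t}+\tfrac12DS_\pm,\qquad\tfrac12\tilde R\pm\tilde U_t=(L\pm1)B_{\pm,t}+\tfrac12DS_\pm.$$
Eliminating $B_{\pm,t}$ yields the formula for $\tilde N_\mp$ in (16).

Put $M=\ell(0)$ and $\tilde M=\tilde\ell(0)$. Differentiating $U+\tilde U=2\sigma+LV$ and using (19) and (20), we obtain
$$My_\xi+U_\xi=-(\tilde M\tilde y_\xi+\tilde U_\xi).\tag{22}$$
Let $z=r-\ell$ and $\tilde z=-D\Delta/z$. By (18), the equations (10) are equivalent to
$$2kz_\xi/z=\tilde z\tilde y_\xi-zy_\xi-2(\ell y_\xi+U_\xi),\qquad2z_t/z=z-\tilde z+2\ell.$$
Adding each equation to its image under the involution gives
$$kD_\xi/D=-(\ell y_\xi+U_\xi+\tilde\ell\tilde y_\xi+\tilde U_\xi),\qquad D_t/D=\rho+\tilde\rho.$$
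Both hold, by (19), (20) and (22). Hence $\tilde r=\tilde\ell+\tilde z$ solves the transformed equations (10) whenever $r$ solves (10). The matrices in (9) are traceless and $\det T$ is constant, so $T$ maps solutions to solutions. This extends to $k=a,b$ by continuity. The transformed system (9) is therefore compatible for all $k$, which is (6).

Finally, (18) at $k=0$ reads
$$abD\,\tilde y_\xi=M^2y_\xi+2MU_\xi+h-U^2y_\xi\ge0,$$
so $\tilde y_\xi\ge0$. It also gives
$$hy_\xi-U^2y_\xi^2-U_\xi^2=abD\,y_\xi\tilde y_\xi-(My_\xi+U_\xi)^2.$$
By (22), the right-hand side is invariant under the involution. So the equality in (7) holds for the new variables. It gives $\tilde h\ge0$ where $\tilde y_\xi>0$. Where $\tilde y_\xi=0$, we have $\tilde U_\xi=0$ and $\tilde h=abDy_\xi\ge0$. ∎

## 5 Superposition with peakons

Suppose that every $\xi$ is admissible. Let $X_\pm$ and $U_\pm$ be the limits of $\tilde y$ and $\tilde U$ as $\xi\to\pm\infty$; their existence is shown below. The curve $(\tilde y,\tilde U,\tilde h)$ defines $(\tilde u,\tilde\mu)$ between $X_-$ and $X_+$. If $X_\pm$ is finite, we attach beyond it the *tail*
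$$\tilde u=U_\pm e^{-|x-X_\pm|},\qquad\tilde\mu=2\tilde u^2dx.$$
We call the result the *completed transform*.

**Theorem 4.** *Let $(u,\mu)$ be a conservative solution of energy $E$. Let $a\neq b$, and let $\Psi_a,\Psi_b$ grow at both ends. If $ab\,I_+I_->0$ for all $\xi$ at $t=0$, then this holds for all $t$. The completed transform is a conservative solution of energy $E+2a^2+2b^2$. Its eigenvalues are those of $(u,\mu)$ together with $a$ and $b$.*

**Theorem 5.** *Let $(u,\mu)$ be any conservative solution, and suppose $c\ne0$ is not an eigenvalue. Take $a=b=c$, let $\Psi$ decay at $-\infty$, and let $I(-\infty)=C>0$.*

1. *The completed transform is a conservative solution of energy $E+2c^2$. Its eigenvalues are those of $(u,\mu)$ together with $c$.*
2. *Every conservative solution with eigenvalue $c$ arises in this way from exactly one $(u,\mu)$ and, once $\Psi$ is normalized, exactly one $C$. The inverse map is (16), taken with the eigenfunction and $I(+\infty)=0$.*

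**Proof of Theorem 4 and of Theorem 5(1).** We work on a bounded time interval containing $0$. The letter $K$ denotes constants.

*Step 1: the ends.* In Theorem 4, (11) gives $\rho\to\pm\sigma$ and $L\to\pm1$ as $\xi\to\pm\infty$, uniformly in $t$.

In Theorem 5, $I_\xi=O(\psi^2)$ is integrable at $-\infty$, and $I_t\to0$ there. So $I_\pm\ge C$ everywhere by (15), and all points are admissible. As $\xi\to-\infty$ we have $L\to+\infty$, so $B_\pm$ and $G$ are $O(1/L)$.

At $+\infty$ the solution $\Psi$ grows, so $r\to c$. At $t=0$, for large $\eta\le\xi$, (11) and (15) give
$$\psi(\eta)^2\le Ke^{(\eta-\xi)/2}\psi(\xi)^2,\qquad I_{-,\xi}\le K\psi^2\big((r-c)^2+h\big).$$
Since $h$ is integrable, $L-1=2I_-/\psi^2\to0$. The equation $(L-1)_t=\rho(L-1)+\rho-w$ makes this limit uniform in $t$.

*Step 2: bounds.* Completing squares,
$$G=2\nu^2L+\frac{2\sigma^2}L-L\Big(B_++\frac\sigma L\Big)^2-L\Big(B_--\frac\sigma L\Big)^2.\tag{23}$$
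Fix a large $\xi_1$. As long as $[-\xi_1,\xi_1]$ is admissible, Step 1 and (23) give $G(\xi_1)\le K$ and $G(-\xi_1)\ge-K$, with $K$ independent of $\xi_1$. Hence
$$0\le\int_{-\xi_1}^{\xi_1}\tilde h\le E+G(\xi_1)-G(-\xi_1)\le E+2K.$$
This also bounds $G(\xi_1)$ from below, so (23) bounds $B_\pm(\xi_1)$ and $\tilde U(\xi_1)$. By (7), $|(\tilde U^2)_\xi|\le\tilde h$. Thus $\tilde U$ is bounded on the interval, independently of $\xi_1$.

Next, $\tilde y_t=\tilde U$ bounds $\tilde y$ on the interval, and then (20) bounds $V$. So $B_\pm$ are bounded there. The formulas for $I_t$ and $\Psi_t$ give $I_{\pm,t}=\mp B_\mp I_\pm$, so $I_\pm$ cannot reach zero. Since $\xi_1$ is arbitrary, admissibility persists everywhere, and $\tilde U$ and $\int\tilde h$ are bounded.

*Step 3: limits.* The function $\tilde U^2$ has bounded variation, so $U_\pm$ exist. Since $\tilde y_t$ is bounded, each of $X_\pm$ is finite for all $t$ or for none. If $X_\pm$ is infinite, then $U_\pm=0$, because $\int\tilde U^2\tilde y_\xi<\infty$. In either case the tail carries energy $U_\pm^2$.

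As $\xi\to+\infty$ we have $B_-\to\sigma$, and so $B_+\to U_+-\sigma$. From (16), (19) and (23),
$$G\to a^2+b^2-U_+^2,\qquad\tilde N_+\to0,\qquad\tilde\ell(k)\to U_+-k.\tag{24}$$
In Theorem 4, as $\xi\to-\infty$, we have $B_+\to\sigma$ and $B_-\to U_--\sigma$. Hence
$$G\to U_-^2-a^2-b^2,\qquad\tilde N_-\to0,\qquad\tilde\ell(k)\to k-U_-.\tag{25}$$
In Theorem 5, the quantities $G$, $\tilde N_-$, $\tilde U$ and $\tilde y-y$ all tend to $0$ at $-\infty$. So the completed transform is a state at each time, with the stated energy.

*Step 4: the equation.* By Lemma 3 and the vanishing of $\tilde N_\pm$ at $\pm\infty$, formula (8) holds for the new variables. The right tail would contribute nothing to $\tilde N_+$, nor the left tail to $\tilde N_-$, since the integrands vanish there. So $\tilde R$ is the function $R$ of the completed state, and $\tilde N_\pm$ are bounded.

Suppose $X_+$ is finite. By bounded convergence, $X_+'=U_+$ and $U_+'=\frac12\tilde N_-(+\infty)$. On the tail write $\tilde u=Ae^{-x}$, where $A=U_+e^{X_+}$. There $\tilde N_+=0$, and $\tilde R=\tilde N_-=\Lambda(t)e^{-x}-2\tilde u^2$ for some $\Lambda$. Therefore
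$$A'=\big(\tfrac12\tilde N_-(+\infty)+U_+^2\big)e^{X_+}=\tfrac12\Lambda.$$
Substitution shows that this is exactly the condition for both equations of (5) to hold on the tail. The left tail is treated in the same way.

Now multiply the last two equations of (6), for the new variables, by $\phi(\tilde y,t)$, where $\phi$ is a test function, and integrate. This gives the weak form of (5) between $X_-$ and $X_+$, with boundary terms $\frac12\phi\tilde R$ and $\phi\tilde U\tilde R$ at finite edges. The edges move with velocity $\tilde u$, and $\tilde u,\tilde R$ are continuous across them. These terms therefore cancel those from the tails. This proves (5), together with weak continuity in $t$.

The singular part of $\tilde\mu$ comes from the set where $\tilde y_\xi=0$ and $\tilde h>0$. On that set, (6) and (7) give $\tilde y_{\xi t}=0$ and $\tilde y_{\xi tt}=\frac12\tilde h>0$. So for a.e. $\xi$ it contains only isolated times. By Fubini's theorem, $\tilde\mu$ is absolutely continuous for a.e. $t$.

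*Step 5: eigenvalues.* On a right or left tail, the decaying solution has slope $\pm(\tilde u-k)$. Thus, whether or not $X_\pm$ is finite, a solution of the new system decays at that end exactly when $\tilde r\to\pm(U_\pm-k)$ as $\xi\to\pm\infty$.

Let $k\ne a,b$, and let $\Psi$ decay at $+\infty$. Then $r-\ell\to-2k$ and $D\to0$, so $\tilde r\to U_+-k$ by (17) and (24). At $-\infty$ we argue in the same way with (25) in Theorem 4. In Theorem 5, letting $L\to\infty$ in (17) gives $\tilde r-r\to0$. So the invertible matrix $T$ maps decaying solutions to decaying solutions at each end. Hence $k$ is an eigenvalue of both problems or of neither.

For $k=a$ or $b$, the range of $T$ is spanned by a solution with slope $\tilde\ell(k)$. It decays at $+\infty$ by (24). It decays at $-\infty$ by (25) or, in Theorem 5, because $\tilde\ell(c)=\rho+V\to c$. ∎

## 6 Removing a peakon

We need two further facts about the case $a=b=c$. First, the range of $T(c)$ is spanned by a solution with $\tilde\psi=\psi/\sqrt{I_+I_-}$. Since $\tilde L=-L$, the involution in Lemma 3 takes the form
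$$\tilde I_\pm=-1/I_\pm.\tag{26}$$
Applying (16) with these data returns the original curve.

Second, where $\psi\ne0$, put $f_\pm=(c-U\pm r)/c$ and $j_\pm=I_{\pm,\xi}/\psi^2\ge0$. Then (10) and (15) give
$$(e^{\mp y}f_\pm)_\xi=\mp2e^{\mp y}j_\pm.\tag{27}$$

**Proof of Theorem 5(2).** By part (1) and uniqueness of conservative solutions, it suffices to work at $t=0$. Start from a state with eigenvalue $c$ and eigenfunction $\Psi$, and choose $I(+\infty)=0$. By (15), $I_\pm$ are nondecreasing, with $I_-\le I_+\le0$. They have the same finite negative limit at $-\infty$. Let $\xi_*\le\infty$ be the supremum of the set where $I_+<0$. All $\xi<\xi_*$ are admissible.

If $\psi$ vanished at a point $\xi\geq\xi_*$, then $I_-$, and hence $\psi$, would vanish from there on, contrary to (11). So $\psi$ has no zeros on $[\xi,\infty)$ when $\xi$ is close to $\xi_*$.

Put $g=\psi_\xi/\psi+\frac12y_\xi$. Then $g^2=j_+y_\xi$, by (7), (9) and (15). Since $f_+\to0$ at $+\infty$, (27) and the definition of $L$ give
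$$f_+(\xi)=2\int_\xi^\infty e^{y(\xi)-y}j_+\,d\eta,\qquad-(L+1)(\xi)=2\int_\xi^\infty e^{y(\xi)-y}e^{2\Gamma}j_+\,d\eta,\tag{28}$$
where $\Gamma(\eta)=\int_\xi^\eta g$. On $\xi\ge\xi_*$ we have $j_+=f_+=g=0$. This gives $U_\xi=-Uy_\xi$ and $h=2U^2y_\xi$, so that part of the state is a tail.

We claim that $B_-\to-c$ as $\xi\uparrow\xi_*$. By (28),
$$B_-=\frac{cf_+}{L+1}=-\frac c{\langle e^{2\Gamma}\rangle},$$
where the average is taken with respect to the probability measure proportional to $e^{-y}j_+\,d\eta$ on $(\xi,\infty)$. Let $\epsilon=\sup_{\eta\ge\xi}f_+(\eta)$, which tends to $0$ as $\xi\uparrow\xi_*$. Define $y_0\geq y(\xi)$ by $f_+(\xi)e^{-y(\xi)}=\epsilon e^{-y_0}$. For $s\geq y(\xi)$, (28) gives
$$2\int_{\eta>\xi,\ y\ge s}e^{-y}j_+\,d\eta\le\epsilon\min(e^{-y_0},e^{-s}).$$
This has two consequences.

* The quantity $\zeta=\max(y-y_0,0)$ exceeds $s>0$ with probability at most $e^{-s}$.
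* By Cauchy–Schwarz, the integral of $|g|$ over a layer $s\le y<s+1$ is at most $K\sqrt\epsilon\,\min(1,e^{(s-y_0)/2})$. Summing over layers gives $|\Gamma|\le K\sqrt\epsilon\,(1+\zeta)$.

Together these imply $\langle e^{2\Gamma}\rangle\to1$, which proves the claim.

It follows that $L\to-1$, and that $B_+$ and $G$ stay bounded as $\xi\uparrow\xi_*$. At $-\infty$, both $G$ and $\tilde y-y$ tend to $0$. So $\int\tilde h<\infty$. Also
$$e^{\tilde y}=e^y\big(1+\psi^2/|I_+|\big)\to\infty\qquad\text{as }\xi\uparrow\xi_*.$$
The transformed curve therefore represents a state.

For this state, $\tilde\Psi$ decays at $-\infty$. By (26), $\tilde I(-\infty)>0$ and $\tilde I_+\to\infty$ at the right end, so $c$ is not an eigenvalue. These are data of the kind used in part (1). They return the original curve on $\xi<\xi_*$, and completion restores the tail. This proves existence.

For uniqueness, start from any data as in part (1). Then $\tilde I_+=-1/I_+$ is negative and tends to $0$ as $\xi\to\infty$. If there is a tail, $\tilde I_+$ is constant on it by (15), and so vanishes there. Thus $\tilde I$ is precisely the function chosen above for the new state, and (26) recovers $(u,\mu)$ and $C$. ∎

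## 7 Multipeakon solutions

**Corollary 6.** *The transformations of Theorems 4 and 5(1) take multipeakons to multipeakons. Every conservative multipeakon, including those with peakon–antipeakon collisions, is obtained from $u=0$ by adding its eigenvalues one at a time, in any prescribed order.*

**Proof.** Choose a time at which $\mu$ and $\tilde\mu$ are both absolutely continuous. Between two peaks of $u$, and beyond the outer peaks, $\psi_a$ and $\psi_b$ are combinations of $e^{\pm x/2}$. There $I_+$ and $e^xI_-$ are affine in $e^x$, so $\tilde x$ is either constant or has nonzero derivative.

In the latter case $\tilde m\tilde x_x^2=m=0$. Indeed, by (18) the last formula of (4) is a rational identity in $u,u_x,u_{xx},\rho,L,a,b$, so it remains valid for $m=0$ and for $a=b$. Thus $\tilde m$ is supported on the images of the old peaks and on $X_\pm$.

For the second statement, remove the eigenvalues successively by Theorem 5(2). Since $E=2\sum c_j^2$, the remaining solution has zero energy. ∎

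The superposition principle now acts directly on the positions of the peaks. On a gap, write $\psi_a\propto e^{x/2}+Y_ae^{-x/2}$, and similarly for $b$. Then (16) becomes
$$e^{\tilde x}=\left|\frac{(aY_a-bY_b)e^x+(a-b)Y_aY_b}{(a-b)e^x+aY_b-bY_a}\right|.\tag{29}$$
This is the cross-ratio equation of [17], solved for its fourth entry. In the setting of Corollary 2, $\ln Y_a$ is the position of the peak that the single BT creates from this gap. The peaks of the superposition are found by evaluating (29) at $x=-\infty,q_1,\dots,q_N,+\infty$.

For the zero solution, $r_a=a\tanh\frac12(x-x_a-at)$, or the same with coth, and $Y_a=\pm e^{x_a+at}$ accordingly. Theorem 4 applies in the following two cases.

1. If $ab>0$ and $|a|<|b|$, take tanh for $a$ and coth for $b$. Then $|r_a-r_b|>|a-b|$, and we obtain two peakons of the same sign.
2. If $ab<0$, take tanh for both. Then $|r_a-r_b|<|a-b|$, and we obtain a peakon and an antipeakon.

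In both cases the peaks are at
$$e^{X_-}=\left|\frac{(a-b)Y_aY_b}{aY_b-bY_a}\right|,\qquad e^{X_+}=\left|\frac{aY_a-bY_b}{a-b}\right|,$$
which are the known two-peakon formulas [2]. In the second case the peaks collide when $Y_a=Y_b$. At that instant $\tilde y$ is constant, $\tilde U=a+b$, and $\tilde\mu$ has an atom of mass $4|ab|$. None of the formulas (16) becomes singular.

The second case extends to every conservative solution, for all sufficiently large $a>0$ and $-b>0$. For large $|k|$, the quadratic form of the spectral problem is a small perturbation of $\int(\psi_x^2+\frac14\psi^2)$ on $H^1$, and so is positive definite. The two decaying solutions are then independent and have no zeros. Taking both positive, their sum is positive and grows at both ends. For such a solution, (27) with $c=k$ gives $f_\pm>0$. Hence $|r_a|<a-U$ and $|r_b|<U-b$. So $|L|<1$, and Theorem 4 applies.

## 8 Concluding remarks

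Peakons do not have to be reached by a limit. The single BT exchanges peaks and gaps, and the double BT acts on conservative solutions of finite energy without any sign condition on the momentum. In both cases, on a multipeakon, the additional peaks come from the ends of the line, which the change of variable brings to finite positions.

Two questions are not settled here. For a general seed, we have not classified the pairs $a\ne b$ for which the sign condition of Theorem 4 can be met. By analogy with the Krein–Adler theorem, we expect the answer to depend only on the position of $a$ and $b$ relative to the spectrum. We have also not studied infinite iterations of Theorem 5, which could be used to construct solutions with infinitely many peaks.
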